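\documentclass{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\def\KK{\mathbb{K}}
\def\Sy{\mathbb{S}}
\def\gg{\mathfrak{g}}
\def\t{\otimes}
\def\bu{\bullet}
\def\ee{\varepsilon}
\def\ov{\overline}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\New}{New}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Mutations of associative algebras are not finitely based]{The identities of mutations of associative algebras have no finite basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mutation of an associative algebra is a product of the form $xpy-yqx$, where $p$ and $q$ are fixed. We show that the polynomial identities common to all mutations have no finite basis, over any field of characteristic different from $2$. This proves a conjecture of Bremner, Brox and S\'anchez-Ortega. In characteristic zero the conclusion holds already for one mutation of the $2\times2$ matrices, which is a central simple algebra of dimension four. In that characteristic we also determine, in every degree, the module of new identities which are quadratic in the symmetrized product. It is nonzero in all degrees $n\geq4$.
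\end{abstract}

\maketitle

\section*{Introduction}

Two elements $p,q$ of an associative algebra define a new product $x*y:=xpy-yqx$, called a mutation. Its commutator is a Lie bracket and its anticommutator is a Jordan product, but these two operations are tied by further identities. To describe them is an old problem, see the book of Elduque and Myung \cite{EM}. Montaner \cite{Montaner} found the identities of degree at most $4$. Bremner, Brox and S\'anchez-Ortega \cite{BBS} found those of degree $5$ by computer, showed that new ones appear in degree $6$, and conjectured that no finite list is sufficient. Mutations of perm algebras have since been studied in \cite{KM}.

We prove this conjecture, that is, we show that the kernel of the map of operads
$$Lie\textrm{-}adm\longrightarrow Mut$$
is not finitely generated. Here $Lie\textrm{-}adm$ encodes the Lie-admissible algebras and $Mut$ is the operad generated by the mutation product. Our first proof exhibits an infinite family of independent identities in two variables, and it works in any characteristic other than $2$. Our second proof is homological and works in characteristic zero. It shows that new identities appear in every degree $n\geq 4$, and it counts exactly those which are quadratic in the Jordan product:
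$$9,\ 31,\ 90,\ 155,\ 350,\ 469,\ \ldots$$

The first proof also gives a central simple algebra of dimension $4$ without a finite basis of identities in characteristic zero. Shestakov had asked whether finite-dimensional examples exist (Dniester Notebook, Problem 3.103). Isaev and Kislitsin \cite{IK} gave one of dimension $7$, and Kislitsin \cite{Kislitsin} one of dimension $6$.

\section{Background on identities and right Lie modules}\label{background}

The ground field $\KK$ has characteristic different from $2$. We write $T(V)$, $S(V)$, $\Lambda(V)$ and $Lie(V)$ for the tensor, symmetric, exterior and free Lie algebras on a vector space $V$. A class of algebras is \emph{finitely based} if all its polynomial identities are consequences of finitely many of them.

Suppose, for the rest of this section, that $\KK$ has characteristic zero. We identify an $\Sy$-module with its Schur functor, cf.\ \cite{LV}. A \emph{right Lie module} $E$ is an $\Sy$-module in whose elements Lie polynomials can be substituted for the variables, cf.\ \cite{Fresse}. Its \emph{reduction} $\ov E$ is its quotient by the span of the elements obtained by substituting a bracket for a variable. We need three standard facts.

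(a) Reduction is an additive, right exact functor. By induction on the degree, a morphism is surjective as soon as its reduction is surjective.

(b) The free modules $\mathcal X\circ Lie$ are projective, by Maschke's theorem.

(c) Let $E$ be a functor on Lie algebras which is naturally isomorphic to a Schur functor of the underlying vector space. Then $V\mapsto E(Lie(V))$ is a free right Lie module, and its reduction is the value of $E$ on the abelian Lie algebra $V$. This identification is compatible with natural transformations.

The Poincar\'e-Birkhoff-Witt (PBW) isomorphism $S(\gg)\cong U(\gg)$ shows that (c) applies to the enveloping algebra. This view of the PBW theorem is developed in \cite{DT}.

\section{Mutation algebras}

\subsection{Polarization and weight} As in \cite{Montaner} we split the mutation product into two operations. Putting $u=p+q$ and $v=p-q$ we get
$$[x,y]:=x*y-y*x=xuy-yux,\qquad x\bu y:=x*y+y*x=xvy+yvx.$$
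A \emph{Lie-admissible algebra} amounts to a vector space with a Lie bracket and a commutative product $\bu$, with no relation between them. Every mutation is such an algebra. The free Lie-admissible algebra $F(V)$ is graded by the degree, and also by the number of symbols $\bu$, which we call the \emph{weight}. The weight $k$ part is denoted by a superscript $(k)$.

The expansion of a monomial in the free associative algebra on $V,u,v$ consists of words in which two successive letters of $V$ are separated by exactly one $u$ or one $v$. Erasing the letter $u$ from such words loses no information. So the ideal $I$ of the identities satisfied by all mutations is the kernel of the morphism
$$\ee\colon F(V)\to T(V\oplus\KK v),$$
where the target carries the operations $xy-yx$ and $xvy+yvx$. In particular $I$ is homogeneous for the degree and for the weight.

\subsection{The first three weights}\label{relative} It is convenient to replace $Lie(V)$ by an arbitrary Lie algebra $\gg$. Let $U$ be its enveloping algebra, $U_+$ the augmentation ideal and $U_{\leq j}$ the PBW filtration. We use Lazard elimination: for any vector space $Y$ the coproduct of $\gg$ and $Lie(Y)$ is $\gg\ltimes Lie(U\t Y)$.

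Let $F$ be the Lie-admissible algebra freely generated by the Lie algebra $\gg$. It is constructed, weight after weight, by the formulas
$$F=\gg\ltimes Lie(U\t Y),\qquad Y^{(k)}=(S^2F)^{(k-1)},$$
the product $\bu$ being the tautological map $S^2F\to Y$. Indeed, a Lie morphism from $\gg$ to a Lie-admissible algebra extends uniquely to $F$, by induction on the weight. Hence
\begin{equation}\label{eq:F}
F^{(0)}=\gg,\qquad F^{(1)}=U\t S^2\gg,\qquad F^{(2)}=U\t(\gg\t F^{(1)})\ \oplus\ \Lambda^2F^{(1)}.
\end{equation}

Let $A$ be the free product of the associative algebras $U$ and $\KK[v]$, graded by the degree in $v$, so that $A^{(k)}=U^{\t(k+1)}$. It is the enveloping algebra of the coproduct of $\gg$ and $\KK v$. Let $W\subset A^{(1)}$ be the $\gg$-module generated by $v$ under the adjoint action. By elimination and the PBW theorem, $W$ is a free $U$-module of rank one, and multiplication gives isomorphisms
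\begin{equation}\label{eq:A}
W^{\t k}\t U\cong A^{(k)}.
\end{equation}
Since $[\gg,W]\subset W$ we have $U_{\leq j}W=WU_{\leq j}$. There is an expansion map $\ee\colon F\to A$, natural in $\gg$, which is the previous one when $\gg=Lie(V)$.

\begin{lemma}\label{lowweight}
The map $\ee$ is injective in weights $0$ and $1$, so that $I^{(0)}=I^{(1)}=0$. Moreover $\ee(F^{(2)})\subset WWU_{\leq4}$.
\end{lemma}

\begin{proof}
In weight $0$ this is the PBW theorem. For $a,b\in\gg$ the element $\ee(a\bu b)$ is congruent to $v(ab+ba)$ modulo $WU_{\leq1}$. The spaces $WU_{\leq j}$ are stable under the adjoint action. So $\ee(F^{(1)})\subset WU_{\leq2}$, and modulo $WU_{\leq1}$ the map $\ee$ becomes
$$U\t S^2\gg\to W\t S^2\gg,\qquad h\t s\mapsto 2\,h\cdot(v\t s),$$
where $\gg$ acts diagonally on the target. The element $h\cdot(v\t s)$ equals $(h\cdot v)\t s$ up to terms of lower filtration in $W\cong U$. Hence this map is triangular with invertible diagonal, and $\ee$ is injective in weight $1$.

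Finally $\ee(\gg\bu F^{(1)})\subset WWU_{\leq3}$ and $\ee([F^{(1)},F^{(1)}])\subset WWU_{\leq4}$. These two spaces are stable under the adjoint action, and we conclude by (\ref{eq:F}).
\end{proof}

\section{Differentiating the symmetric product}\label{mainsection}

Let $z$ be an element of a Lie-admissible algebra and let $D=[z,-]$. In general $D$ is not a derivation of $\bu$. We define a sequence of commutative products by
$$x\bu_0y:=x\bu y,\qquad x\bu_{m+1}y:=D(x\bu_my)-Dx\bu_my-x\bu_mDy,$$
and we put
$$f_m(x,z):=x\bu(x\bu_mx)-x\bu_m(x\bu x).$$
This polynomial has weight $2$ and degree $m+3$. We can now state our main result.

\begin{thm}\label{mainthm}
Let $\KK$ be a field of characteristic different from $2$ and let $m$ be odd. The identity $f_m=0$ holds in all mutations of associative algebras, and it is not a consequence of their homogeneous identities of degree different from $m+3$. Hence the class of mutations is not finitely based.
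\end{thm}

\begin{proof} {\bf Plan of the proof.} We separate $f_m$ from the other identities by a finite-dimensional test algebra, a classical method for such questions, cf.\ \cite{Polin}.

-- step 1. We check that $f_m$ vanishes in any mutation.

-- step 2. We construct a Lie-admissible algebra $B_m$ in which it does not vanish.

-- step 3. We check that $B_m$ satisfies the identities of all the other degrees.

\medskip

{\bf Step 1.} In a mutation put $v_0=v$ and $v_{m+1}=uzv_m-v_mzu$. By induction $x\bu_my=xv_my+yv_mx$. So both terms of $f_m$ are equal to
$$2\,(xvxv_mx+xv_mxvx).$$
This is the commutativity of the quadratic vector fields $x\mapsto xvx$ and $x\mapsto xv_mx$, familiar from Koecher's construction \cite{Koecher}.

\medskip

{\bf Step 2.} Let $B_m$ be the vector space with basis $z,x,y_0,\ldots,y_m,w$. Up to symmetry its nonzero products are
$$[z,y_i]=y_{i+1}\quad(0\leq i<m),\qquad x\bu x=y_0,\qquad x\bu y_m=w.$$
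The bracket is that of a line acting on an abelian ideal, so $B_m$ is Lie-admissible. Since $Dx=Dw=0$ we have
$$x\bu_kx=D^ky_0,\qquad x\bu_ky_i=(-1)^k\,x\bu D^ky_i.$$
Therefore $f_m(x,z)=w-(-1)^mw=2w\neq0$.

\medskip

{\bf Step 3.} The vectors $x$ and $z$ do not occur in any product, and $w$ annihilates $B_m$. So, up to the symmetries of the two operations, a nonzero monomial of degree at least $2$ in the basis vectors has one of the following forms:
\begin{equation}\label{eq:list}
D^jy_i,\qquad D^j(x\bu x),\qquad x\bu D^jy_i,\qquad x\bu D^m(x\bu x).
\end{equation}
Their weights are $0,1,1,2$, and the last one has degree $m+3$. Thus every homogeneous polynomial of weight at least $2$ and of degree different from $m+3$ vanishes on $B_m$. By Lemma \ref{lowweight} the ideal $I$ is zero in weights $0$ and $1$. So $B_m$ satisfies all the homogeneous identities of mutations whose degree is not $m+3$.

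The homogeneous components of finitely many identities have bounded degree. They therefore hold in $B_m$ for large odd $m$, and cannot imply $f_m$.
\end{proof}

\section{Comparison with matrix algebras}

From now on $\KK$ has characteristic zero.

\subsection{A simple mutation} Let $C$ be the mutation of $M_2(\KK)$ given by $p=\frac12(1+e_{12})$ and $q=\frac12(1-e_{12})$, that is $u=1$ and $v=e_{12}$. An ideal of $C$ is an ideal of the Lie algebra $\mathfrak{gl}_2$, so a proper nonzero one would be $\KK1$ or $\mathfrak{sl}_2$. Both are excluded by the formulas
$$1\bu1=2e_{12},\qquad 1\bu e_{21}=1.$$
The same argument applies over any extension of $\KK$, hence $C$ is central simple.

Finite-dimensional Lie-admissible algebras which are not finitely based were already known, see \cite{IU} for a right-symmetric one. The algebra $C$ has this property in the following strong form.

\begin{thm}\label{thmmatrix}
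Any class of Lie-admissible algebras which contains $C$, and which satisfies $f_m=0$ for infinitely many odd $m$, is not finitely based. In particular the four-dimensional central simple algebra $C$ is not finitely based.
\end{thm}

\begin{proof}
It is enough to show that $B_m$ satisfies every multilinear identity $g$ of $C$ of degree $n\neq m+3$. Clearly $n\geq 2$. Conjugation by $\diag(t,1)$ fixes $u$ and multiplies $v$ by $t$. So the weight components of $g$ are identities of $C$, and we may suppose that $g$ has only one weight. The weights greater than $1$ were treated in Step 3 above.

Suppose that the weight is $0$ or $1$, and substitute basis vectors of $B_m$ in $g$. By (\ref{eq:list}) we have only to consider, up to order, the arguments
$$(y,z,\ldots,z)\ \textrm{ in weight }0,\qquad (x,x,z,\ldots,z),\ (x,y,z,\ldots,z)\ \textrm{ in weight }1,$$
where $y$ is one of the $y_i$. We compare them with the same arguments in $C$, for
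$$x=1,\qquad y=e_{21},\qquad z=\diag(-\tfrac12,\tfrac12).$$
In both algebras we have $[x,-]=0$ and $x\bu z=0$. These two rules and the symmetries of the operations reduce the three values of $g$ to
$$c\,D^{n-1}y,\qquad c'\,D^{n-2}(x\bu x),\qquad \sum_{j=0}^{n-2}c_j\,D^{n-2-j}(x\bu D^jy),$$
with the same scalars in both algebras.

In $C$ we have $De_{21}=e_{21}$, $De_{12}=-e_{12}$ and $D1=0$. So the three values are $c\,e_{21}$, $2(-1)^nc'e_{12}$ and $c_{n-2}1$. It follows that $c$, $c'$ and $c_{n-2}$ are zero. In $B_m$ the terms of the third sum with $j<n-2$ vanish, because $x\bu D^jy\in\KK w$ and $Dw=0$. Hence $g$ vanishes on $B_m$.
\end{proof}

\subsection{Larger matrices} For $r\geq2$ the algebra $C$ is a subalgebra of a mutation of $M_r(\KK)$. So the class of all mutations of $M_r(\KK)$ is not finitely based.

The same is true of a single mutation of $M_r(\KK)$ whenever $u$ is invertible and $u^{-1}v$ is nonzero and nilpotent. Indeed, the isomorphism $x\mapsto xu$ reduces us to $u=1$. In Jordan form $v=e_{12}+v'$, where $v'$ is a sum of other superdiagonal matrix units, and $v$ is conjugate to $e_{12}+tv'$ for all $t\neq0$. The identities of this mutation persist at $t=0$. So they hold in $C$, and Theorem \ref{thmmatrix} applies to the variety that they define.

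\section{Counting the new identities}

For $n\geq4$ let $\New(n)$ be the $\Sy_n$-module of multilinear identities of degree $n$ of all mutations, divided by the consequences of the identities of smaller degree. It is graded by the weight, and it is zero in weights $0$ and $1$. We compute its weight $2$ part, which gives a second proof that mutations are not finitely based.

\subsection{Three conditions on an expansion}\label{conditions} We keep the notation of \ref{relative}. Consider the following subspaces of $A^{(2)}$:
$$J:=U_+\,v\,U_+\,v\,U_+,\qquad \Phi:=WWU_{\leq4},\qquad N:=J\cap\Phi.$$
Let $\theta$ be the anti-automorphism of $A$ which is $-1$ on $\gg$ and on $v$, and put $\rho=-\theta$. The involution $\rho$ commutes with the adjoint action of $\gg$, and it preserves $J$ and $\Phi$. If $x$ and $y$ are fixed by $\rho$, then
\begin{equation}\label{eq:rho}
[x,y]=(1+\rho)(xy),\qquad x\bu y=(1+\rho)(xvy).
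\end{equation}
So every expansion is fixed by $\rho$. An expansion of weight $2$ lies in $J$ by (\ref{eq:F}), and in $\Phi$ by Lemma \ref{lowweight}. Thus $\ee(F^{(2)})\subset N^\rho$.

We write $h_k$, $e_k$ and $s_\lambda$ for the complete, elementary and Schur symmetric functions.

\begin{thm}\label{thmcount}
For $\gg=Lie(V)$ we have $\ee(F^{(2)})=N^\rho$. For $n\geq4$ the Frobenius characteristic of $\New^{(2)}(n)$ is
$$\begin{array}{ll}
h_1h_2h_{n-3}+s_{31}h_{n-4}-e_2h_{n-2}&\textrm{if $n$ is even},\\[3pt]
(s_{21}+s_{111})h_{n-3}+s_{22}h_{n-4}-h_2h_{n-2}+h_n&\textrm{if $n$ is odd}.
\end{array}$$
Its dimension is respectively
$$3\binom n4+3\binom n3-\binom n2\qquad\textrm{and}\qquad 2\binom n4+3\binom n3-\binom n2+1.$$
In particular there are new identities in every degree $n\geq4$.
\end{thm}

\begin{proof} {\bf Plan of the proof.} We pass to an abelian Lie algebra, where the question becomes one of commutative algebra.

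-- step 1. We describe $J\cap\Phi$ when $\gg$ is abelian.

-- step 2. We determine the image of $\ee$ in that case.

-- step 3. We lift this result to free Lie algebras, and we express the new identities by means of two Tor groups.

-- step 4. We compute these groups.

\medskip

{\bf Step 1.} Let $\gg=V$ be abelian; we mark this case by a bar. Then $\ov A{}^{(2)}$ is the polynomial ring
$$P=S(V_0\oplus V_1\oplus V_2),$$
where $a_i\in V_i$ stands for the letter $a\in V$ placed after $i$ letters $v$. The subspace $\ov J$ is the ideal generated by $V_0V_1V_2$; we write $\ov J_n$ for its part of degree $n$. The adjoint action of $a$ is the multiplication by $a_0-a_2$. In degree $n$ we have $\rho=(-1)^{n+1}\tau$, where $\tau$ exchanges $V_0$ and $V_2$.

Let $R\subset P$ be the graded subalgebra generated by the differences $a_i-a_j$. We have $P=R\t S(V_2)$. Putting $P^{\leq k}=R\t S^{\leq k}(V_2)$ we get $\ov\Phi=P^{\leq4}$. Let $\pi\colon P\to S(V)$ be the algebra map $a_i\mapsto a$.

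{\bf Claim 1.} For $k\geq4$ we have $\ov J_k\cap\ker\pi=R_1\ov J_{k-1}$.

{\it Proof of claim 1.} It suffices to compare the multilinear parts. That of $\ov J_k$ has a basis indexed by the surjections $\{1,\ldots,k\}\to\{0,1,2\}$, and $\pi$ is the sum of the coefficients. That of $R_1\ov J_{k-1}$ is spanned by the differences of two surjections which differ at one point. So we have to check that changes at one point connect all the surjections.

The surjections which send a given triple $(a,b,c)$ to $(0,1,2)$ are connected to each other. If two triples differ in one entry, then some surjection is attached to both. Since $k\geq4$ there is always a spare letter, so any two triples of distinct letters are joined by changes of one entry. This proves the claim.

For $k\geq4$ choose a subspace $Y_k\subset\ov J_k$ which $\pi$ maps isomorphically onto $S^kV$. Then $R\t Y_k\to P^{\leq k}/P^{\leq k-1}$ is bijective. This gives first
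\begin{equation}\label{eq:onto}
\ov J+\ov\Phi=P.
\end{equation}
By claim 1 we have $R\ov J_k\subset RY_k+R\ov J_{k-1}$, and $R\ov J_{k-1}\subset P^{\leq k-1}$. Hence $R\ov J_k\cap P^{\leq k-1}\subset R\ov J_{k-1}$. Applying this inclusion to an element of degree $n$ for $k=n,n-1,\ldots,5$, we obtain
\begin{equation}\label{eq:N}
\ov J\cap\ov\Phi=\ov J_3\oplus R\ov J_4.
\end{equation}

\medskip

{\bf Step 2.} Let $E'$ and $G$ be the spaces spanned respectively by the polynomials
$$c_0(a_1b_2+b_1a_2)\qquad\textrm{and}\qquad(a_0b_1+b_0a_1)(c_1d_2+d_1c_2),$$
and let $E=E'+\tau E'$. In $\ov J_3=V^{\t3}$ the subspace $E$ is $V\t S^2V+S^2V\t V$. So $\ov J_3=E\oplus\Lambda^3V$, and $\rho$ is $-1$ on $\Lambda^3V$.

{\bf Claim 2.} We have $\ov J_4=R_1E+G$.

{\it Proof of claim 2.} Since $\pi(G)=S^4V$, it suffices by claim 1 to prove that $R_1E=R_1\ov J_3$. Let $\varphi$ be a linear form on the multilinear part of $\ov J_4$ which vanishes on $R_1E$. For a fixed letter $d$ the number $\varphi((d_1-d_0)a_0b_1c_2)$ is alternating in $a,b,c$. So there are scalars $\lambda_d$ such that
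$$\varphi\big((d_1-d_0)a_0b_1c_2\big)=\sgn(a,b,c,d)\,\lambda_d$$
for every ordering $(a,b,c,d)$ of the four letters. We apply $\varphi$ to the relation
$$d_2\,\det\begin{pmatrix}a_0&b_0&c_0\\ a_1-a_0&b_1-b_0&c_1-c_0\\ a_1&b_1&c_1\end{pmatrix}=0.$$
The diagonal term gives $\sgn(a,c,d,b)\lambda_b=\sgn(a,b,c,d)\lambda_b$. The six terms together give $2\sgn(a,b,c,d)(\lambda_a+\lambda_b+\lambda_c)$. So any three of the four scalars add up to zero, and all of them vanish. The same argument applied to $\varphi\tau$ treats the differences $d_1-d_2$. Hence $\varphi$ vanishes on $R_1\ov J_3$, which proves the claim.

From (\ref{eq:N}) and claim 2 we get $\ov J\cap\ov\Phi=\Lambda^3V\oplus(RE+RG)$. On the other hand, by (\ref{eq:rho}), the images of the two summands of $\ov F{}^{(2)}$ in (\ref{eq:F}) are spanned by the polynomials
\begin{gather*}
(1+\rho)\Big(\prod_z(z_0-z_2)\prod_y(y_1-y_2)\;c_0(a_1b_2+b_1a_2)\Big),\\
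(1+\rho)\Big(\prod_y(y_0-y_1)\prod_z(z_1-z_2)\;(a_0b_1+b_0a_1)(c_1d_2+d_1c_2)\Big),
\end{gather*}
where $y$ and $z$ run through arbitrary finite families in $V$. So these images are $(1+\rho)RE'=(1+\rho)RE$ and $(1+\rho)RG$. Therefore
\begin{equation}\label{eq:image}
\ee(\ov F{}^{(2)})=(\ov J\cap\ov\Phi)^\rho.
\end{equation}

\medskip

{\bf Step 3.} Now let $\gg=Lie(V)$. By (\ref{eq:F}), (\ref{eq:A}) and the PBW isomorphism, fact (c) of section \ref{background} applies to the functors
$$F^{(2)},\qquad J\cong U_+^{\t3},\qquad A^{(2)}/\Phi\cong U\t U\t(U/U_{\leq4}).$$
They are thus free right Lie modules, whose reductions are $\ov F{}^{(2)}$, $\ov J$ and $P/\ov\Phi$. By (\ref{eq:onto}) and fact (a) the sequence
$$0\to N\to J\to A^{(2)}/\Phi\to0$$
is exact, and by fact (b) it splits. So $N$ is projective and its reduction is $\ov N=\ov J\cap\ov\Phi$. The direct summand $N^\rho$ is also projective, with reduction $\ov N{}^\rho$. By (\ref{eq:image}) and fact (a) the map $\ee\colon F^{(2)}\to N^\rho$ is surjective. This is the first assertion of the theorem.

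Since $N^\rho$ is projective, this surjection splits as a map of right Lie modules. So the reduced sequence
$$0\to\ov{I^{(2)}}\to\ov F{}^{(2)}\to\ov N{}^\rho\to0$$
is exact. The adjoint action makes it a sequence of modules over $S:=S(V)$. We write $T_i(-)$ for $\Tor_i^S(\KK,-)$.

The consequences in degree $n$ of the identities of smaller degree are spanned by the composites of an identity of degree $n-1$ with one binary operation. As $I^{(1)}=0$, in weight $2$ this operation is the bracket. It is either substituted for a variable, or applied to the identity and a new variable. Hence $\New^{(2)}=T_0(\ov{I^{(2)}})$. We check below that $\ov F{}^{(2)}$ is free over $S$, and so we have an exact sequence
\begin{equation}\label{eq:tor}
0\to T_1(\ov N{}^\rho)\to\New^{(2)}\to T_0(\ov F{}^{(2)})\to T_0(\ov N{}^\rho)\to0.
\end{equation}

\medskip

{\bf Step 4.} The first summand of $\ov F{}^{(2)}$ is the free $S$-module on $V\t S(V)\t S^2V$. The second one is the antisymmetric part of $S(V\oplus V)\t S^2V\t S^2V$. We split $V\oplus V$ into its diagonal, through which $V$ acts, and its antidiagonal, on which the flip is $-1$. So the second summand is the free $S$-module on
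$$S^{\mathrm{even}}V\t\Lambda^2(S^2V)\ \oplus\ S^{\mathrm{odd}}V\t S^2(S^2V).$$
In degree $n\geq4$ the character of $T_0(\ov F{}^{(2)})$ is therefore
\begin{equation}\label{eq:T0F}
h_1h_2h_{n-3}+\begin{cases}s_{31}h_{n-4}&\textrm{if $n$ is even},\\ (h_4+s_{22})h_{n-4}&\textrm{if $n$ is odd}.\end{cases}
\end{equation}

Let $Z$ be the kernel of the multiplication $S\t V\to S$. The Koszul resolution of $\KK$ shows that $Z$ is generated by $\Lambda^2V$, and that $T_i(Z)=\Lambda^{i+2}V$.

{\bf Claim 3.} There is an isomorphism of $S$-modules, natural in $V$,
$$\ov J{}^\rho\cong\bigoplus_{\substack{k\geq2\\ k\ \mathrm{even}}}Z\t S^kV\ \oplus\bigoplus_{\substack{j\geq2,\ k\geq1\\ j+k\ \mathrm{odd}}}S\t S^jV\t S^kV.$$

{\it Proof of claim 3.} Put $a_\pm=a_0\pm a_2$, so that $S=S(V_-)$ and $S(V_0\oplus V_2)=S\t S(V_+)$. We have $\ov J=Q\t S^{\geq1}(V_1)$, where $Q$ is the ideal of $S(V_0\oplus V_2)$ generated by $V_0V_2$. For $j\geq2$ let $H_j\subset Q$ be the span of the polynomials
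$$4a_0a_2\,a_+^{j-2}=a_+^j-a_-^2a_+^{j-2},\qquad a\in V.$$
It is a copy of $S^jV$, fixed pointwise by $\tau$. Looking at the leading terms in $V_+$ we find
$$S(V_0\oplus V_2)=S\ \oplus\ S\t V_+\ \oplus\ \bigoplus_{j\geq2}S\t H_j.$$
A polynomial lies in $Q$ if and only if it vanishes under each of the two substitutions $a_+\mapsto\pm a_-$. Hence $Q$ meets $S\oplus S\t V_+$ in $Z$, and $Q=Z\oplus\bigoplus_jS\t H_j$.

The generators $a_-b_+-b_-a_+$ of $Z$ change sign under $\tau$. Since $\rho$ is $S$-linear, it acts by $(-1)^k$ on $Z\t S^k(V_1)$ and by $(-1)^{j+k+1}$ on $S\t H_j\t S^k(V_1)$. This proves the claim.

The module $P/\ov\Phi\cong R\t S^{\geq5}V$ is free over $S$, and $\tau$ acts trivially on
$$T_0(P/\ov\Phi)\cong S(V)\t S^{\geq5}V.$$
So the $\rho$-invariant part of this space is its part of odd degree. From the exact sequence $0\to\ov N{}^\rho\to\ov J{}^\rho\to(P/\ov\Phi)^\rho\to0$ we get $T_1(\ov N{}^\rho)=T_1(\ov J{}^\rho)$, together with a short exact sequence of the groups $T_0$. By claim 3 the characters in degree $n\geq4$ are the following:
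$$\begin{array}{c|c|c}
&T_0(\ov N{}^\rho)&T_1(\ov N{}^\rho)\\[2pt] \hline
n\textrm{ even}&e_2h_{n-2}&0\\[2pt]
n\textrm{ odd}&\sum_{j=2}^{n-1}h_jh_{n-j}-\sum_{j=5}^{n}h_jh_{n-j}&e_3h_{n-3}
\end{array}$$
The difference of the two sums is $h_2h_{n-2}+h_3h_{n-3}+h_4h_{n-4}-h_n$. Inserting this table and (\ref{eq:T0F}) in (\ref{eq:tor}), and using $h_1h_2=h_3+s_{21}$, we obtain the announced characters, and hence the dimensions. These are positive because $3\binom n3=(n-2)\binom n2$.
\end{proof}

\section{Comparison with the computations in low degree}

\subsection{Degrees 4 and 5} The computer calculations of \cite{BBS} give $\dim\New(4)=13$ and $\dim\New(5)=31$. In degree $4$ Theorem \ref{thmcount} gives the character $s_4+2s_{31}+s_{22}$, of dimension $9$. The remaining $4$ dimensions are those of the linearized Jordan identity, which has weight $3$. In degree $5$ it gives
$$s_{32}+2s_{311}+2s_{221}+s_{2111},$$
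of dimension $31$. So all the new identities of degree $5$ have weight $2$.

\subsection{Comment on higher weights} We have not determined the new identities of weight $k\geq3$. The identities of weight $k$ and degree $k+1$ involve no bracket, and they are exactly the identities of special Jordan algebras. So a complete basis for mutations would contain a basis for special Jordan algebras. We do not know whether the ideal $I$ is generated in bounded weight.

\end{document}
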